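# Triangles and cliques in graphs without a friendship graph

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The friendship graph $F_k$ consists of $k$ triangles sharing exactly one vertex. Let $\mathrm{ex}(n,K_r,F_k)$ be the maximum number of $r$-cliques in an $F_k$-free graph on $n$ vertices. We write $N_r(G)$ for the number of $r$-cliques of $G$, $t(G)=N_3(G)$, and $G+G'$ for the join.

For odd $k$, let $Q_k=2K_k$. For even $k\ge4$, construct $Q_k$ from two cliques $\{x_1,\dots,x_{k-1}\}$, $\{y_1,\dots,y_{k-1}\}$ and a vertex $w$ by adding the edges $x_iy_i$ for $i<k/2$, $wx_i$ for $i\ge k/2$, and $wy_i$ for $i>k/2$. The graph $\overline K_{n-|Q_k|}+Q_k$ is $F_k$-free and has

$$
J_k(n)=\begin{cases}(n-2k)k(k-1)+2\binom k3,&k\text{ odd},\\[1mm]
(n-2k+1)k\left(k-\frac32\right)+2\binom{k-1}3+\left(\frac k2-1\right)^2,&k\text{ even}\end{cases}
$$

triangles.

**Previous results.** Alon and Shikhelman [1] proved $\mathrm{ex}(n,K_3,F_k)<(9k-15)(k+1)n$. Zhu, Chen, Gerbner, Győri and Hama Karim [5] proved that $\mathrm{ex}(n,K_3,F_k)=J_k(n)$ for $k\ge3$ and $n\ge4k^3$, and asked for the sharp bound on $n$. For odd $k$, the hypergraph theorem of Chung and Frankl [4] gives the range $n>k(k-1)(5k+2)/2$. To my knowledge these cubic thresholds are the best known; the recent paper [3] still quotes $4k^3$.

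For larger cliques, Gerbner proved $\mathrm{ex}(n,K_r,F_k)=O(n)$ (see [5, Section 5]). The authors of [5] conjectured that the extremal graph is again the join of an independent set and a graph of maximum degree $k-1$.

**New results.** We reduce the threshold from cubic to linear, improving the known range for every $k\ge3$.

**Theorem 1.** Let $k\ge3$. Suppose that $n\ge16k$ if $k$ is odd, and $n\ge50k$ if $k$ is even. Then $\mathrm{ex}(n,K_3,F_k)=J_k(n)$, and $\overline K_{n-|Q_k|}+Q_k$ is the unique extremal graph.

The linear order is optimal. For $n\ge4k$ and either parity, $J_k(n)\le k(k-1)\left(n-\frac{5k+2}3\right)$. The $F_k$-free graph $2K_{2k}$ has $k(k-1)\frac{8k-4}3$ triangles. Thus the formula fails for $4k\le n<(13k-2)/3$.

A linear threshold cannot be obtained by passing to hypergraphs, as [5] does for odd $k$. Take $K_{k-1,k-1}$, and take all triples that span two of its edges or consist of one of its edges and an outside vertex. Every link has matching number at most $k-1$. There are $(k-1)^2(n-k)$ triples, which exceeds $J_k(n)$ for odd $k$ and $2k\le n<k(2k+5)/3$.

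We also extend the problem to every larger clique, where the answer is different. Only $r\le2k$ is of interest, since $K_{2k+1}\supseteq F_k$.

**Theorem 2.** Let $4\le r\le2k$. Every $F_k$-free graph $G$ on $n$ vertices satisfies

$$N_r(G)\le\frac n{2k}\binom{2k}r.$$

Equality holds if and only if $V(G)$ is partitioned into $2k$-cliques and every triangle lies in one of them.

This determines $\mathrm{ex}(n,K_r,F_k)$ exactly when $2k\mid n$, and within $\binom{2k}r$ for every $n$. It disproves the conjecture of [5] for all $4\le r\le2k$, since the conjectured graphs have clique number at most $k+1<2k$.

We do not determine the best constant in Theorem 1, or the exact value in Theorem 2 when $2k\nmid n$.

The idea of distributing the weight of each triangle among its vertices, and bounding the result with the Tutte–Berge formula, comes from [4] and [5]. There, edges are classified by codegree. We classify them by the Tutte–Berge sets themselves. The main new step is Lemma 4, which uses the link of an arbitrary vertex rather than one attaining the largest possible weight.

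## 2. Links

Throughout, $G$ is an $F_k$-free graph on $n$ vertices, $s=k-1$, and $[P]$ is the indicator of a statement $P$.

The link $L_v=G[N(v)]$ has matching number at most $s$. By the Tutte–Berge formula [2], taking an inclusion-maximal optimal set, we can fix $X_v\subseteq N(v)$ such that all components $C$ of $L_v-X_v$ have odd order and

$$|X_v|+\sum_C\frac{|C|-1}2\le s.\tag{1}$$

Components with at least three vertices are the *cells at $v$*. A cell is *large* if it has more than $s$ vertices, and *small* otherwise.

Write $v\to u$ if $u\in X_v$. An edge $uv$ is *heavy* if $u\to v$ and $v\to u$, and *light* otherwise. Let $\mu(v)$ be the number of heavy edges at $v$, so $\mu(v)\le|X_v|\le s$.

If $uv$ is an edge and $u\not\to v$, then every common neighbour of $u$ and $v$ lies in $X_u$ or in the component of $L_u-X_u$ containing $v$. Hence

$$u\not\to v\quad\Longrightarrow\quad|N(u)\cap N(v)|\le2s-|X_u|.\tag{2}$$

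Also, if $|X_u|=s$, then $N(u)\setminus X_u$ is independent.

## 3. Weighting triangles

In Sections 3–5 we assume $k\ge3$. Each triangle distributes weight $1$ among its vertices as follows.

- If it has zero or three heavy edges, each vertex receives $1/3$.
- If it has exactly two heavy edges, their common vertex receives $1$.
- If its only heavy edge is $uw$ and its third vertex is $v$, then $u$ receives $[u\to v]/3$, $w$ receives $[w\to v]/3$, and $v$ receives the rest.

Let $c(v)$ be the weight that $v$ receives from triangles whose two edges at $v$ are both heavy. Let $g(v)$ be the rest of its weight. Thus $t(G)=\sum_v(g(v)+c(v))$.

Let $U_v$ be the set of vertices joined to $v$ by light edges. Put $X'_v=X_v\cap U_v$, and let $H_v$ be the graph of heavy edges inside $U_v$. Regard the contribution of a triangle $vuw$ to $g(v)$ as a weight on the edge $uw$ of $L_v$. The edges of positive weight are:

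- the edges $uw$ of $H_v$, with weight $1-([u\to v]+[w\to v])/3$;
- the light edges that lie inside $U_v$ or meet $X'_v$, with weight $1/3$.

Let $b(v)$ be the number of edges of the second kind. Then

$$g(v)\le e(H_v)+b(v)/3.\tag{3}$$

Put $\gamma=(s-1)/2$ and

$$\Phi(m)=\begin{cases}km,&k\text{ odd},\\ sm+\gamma[m\ge k/2],&k\text{ even}.\end{cases}$$

Let $E=\Phi(s)$, which is the coefficient of $n$ in $J_k(n)$. Define

$$m(v)=s-\mu(v),\qquad\varepsilon(v)=\Phi(m(v))-g(v),\qquad\theta(v)=[k\text{ is even and }m(v)\ge k/2].$$

For even $k$, call $v$ *special* if $\mu(v)=\varepsilon(v)=0$ and $b(v)>0$.

**Lemma 3.** The following hold for each vertex $v$, with sums taken over its cells.

(a) We have
$$g(v)+\frac{b(v)}6\le s|X'_v|+\sum_C\frac{|C|}2\min\{s,|C|-1\}\le\Phi(m(v))+\frac{\theta(v)}2.$$

(b) If $k$ is even, then
$$g(v)\le s\Big(|X'_v|+\sum_C\frac{|C|-1}2\Big)+\gamma[v\text{ has a large cell}]-\sum_{C\text{ small}}\frac{(|C|-1)(s-|C|)}2\le\Phi(m(v)).$$

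(c) If $k$ is even, there are at most $\frac1{3(s-1)}\sum_u\mu(u)$ special vertices.

*Proof.* (a) Raise the weights of the $b(v)$ light edges from $1/3$ to $1/2$. The total becomes $g(v)+b(v)/6$. Every edge of positive weight meets $X'_v$ or lies in a cell.

Suppose $u\not\to v$. At most $|X_u|$ edges at $u$ are heavy, so by (2) the raised weights at $u$ sum to at most
$$\tfrac12|X_u|+\tfrac12(2s-|X_u|)=s.$$
This applies to every $u\in X'_v$.

Inside a cell $C$, split each raised weight between the two ends. An end $u$ receives $1/4$ from a light edge. From a heavy edge it receives $1/2$ if $u\not\to v$, and $1/6$ if $u\to v$. If $u\not\to v$, the preceding computation bounds its total by $s/2$. If $u\to v$, its total is at most $(|C|-1)/4\le s/2$. So the raised weight of $C$ is at most $s|C|/2$. It is also at most $\binom{|C|}2$. This proves the first inequality.

By (1), $|X'_v|+\sum_C(|C|-1)/2\le m(v)$. For odd $k$, the term of a cell is at most $k(|C|-1)/2$, with equality only if $|C|=k$.

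For even $k$, a large cell has at least $k+1$ vertices. Hence there is at most one, and there is none unless $m(v)\ge k/2$. Its term is $s(|C|-1)/2+\gamma+\frac12$. The term of a small cell is $s(|C|-1)/2-(|C|-1)(s-|C|)/2$. The second inequality follows.

(b) It suffices to show that the original weight of a large cell $C$ is at most $(s|C|-1)/2$. Note that $s|C|$ is odd. Let $j$ be the number of light edges in $C$.

If $j=0$, the bound holds because $H_v$ has maximum degree at most $s$. If $j\ge4$, the weight is at most $s|C|/2-j/6$, and the bound is strict.

Suppose $1\le j\le3$. An end $u$ of a light edge of $C$ has at most $s-1$ neighbours in $H_v$. Otherwise these neighbours would form $X_u$, and (2) would fail. By parity, $C$ has at most $(s|C|-3)/2$ heavy edges. Its weight is therefore at most $(s|C|-3)/2+j/3$, as required.

(c) Let $v$ be special. Equality holds in (b), so $v$ has a large cell $C$ of weight $(s|C|-1)/2$. All light edges of $L_v$ lie in $C$, because the bounds used outside $C$ hold for the raised weights.

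By the proof of (b), these light edges form a triangle $u_1u_2u_3$. Moreover, each $u_i$ has $s-1$ heavy edges in $C$, all of weight $1$. Thus $u_i\not\to v$, and (2) gives $|X_{u_i}|=\mu(u_i)=s-1$. By (1), the only cell at $u_i$ is $\{v,u_1,u_2,u_3\}\setminus\{u_i\}$. In this cell $v$ is the only vertex with $\mu=0$, so $u_i$ determines $v$. Hence different special vertices give disjoint triples of vertices with $\mu=s-1$. ∎

In particular $\varepsilon(v)\ge0$. Lemma 3(a) and (3) give

$$b(v)\le6\varepsilon(v)+3\theta(v),\qquad e(H_v)\ge\Phi(m(v))-3\varepsilon(v)-\theta(v).\tag{4}$$

## 4. The main inequality and the odd case

Define the *loss* of $u$ by
$$\ell(u)=E-g(u)-c(u)=\varepsilon(u)+\psi(\mu(u))-c(u),$$
where
$$\psi(j)=E-\Phi(s-j)=\begin{cases}kj,&k\text{ odd},\\ sj+\gamma[j\ge k/2],&k\text{ even}.\end{cases}$$
Then $t(G)=nE-\sum_u\ell(u)$. Put $\kappa=k$ for odd $k$ and $\kappa=s$ for even $k$. Since $c(u)\le\binom{\mu(u)}2$,

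$$\ell(u)\ge\varepsilon(u)+\kappa\mu(u)-\binom{\mu(u)}2\ge\varepsilon(u)+(\kappa-\gamma)\mu(u).\tag{5}$$

The first inequality also shows that $\ell(u)\ge\kappa$ whenever $\mu(u)\ge1$.

Set $A=2\kappa-(s-1)/3$ and $\varphi(u)=\varepsilon(u)+s\mu(u)/6$.

**Lemma 4.** For every vertex $v$,
$$\sum_u\ell(u)\ge AE-(A+2s)\theta(v)-Ak\mu(v)-(3A+4s)\varepsilon(v)+\sum_u\Big(1-\frac{\mu(u)}s\Big)\varphi(u).$$

*Proof.* Put $H=H_v$. Let $h(u)$ be the degree of $u$ in $H$, with $h(u)=0$ outside $U_v$. Let $c_H(u)$ be the weight that $u$ receives from triangles whose two edges at $u$ belong to $H$. Then

$$c(u)\le c_H(u)+\binom{\mu(u)}2-\binom{h(u)}2.\tag{6}$$

Let $t'$ count the triangles with two edges in $H$ and one light edge. We have

$$\sum_uc_H(u)=t(H)+t',\qquad t'\le s\,b(v).\tag{7}$$

Counting paths with two edges gives $3t(H)+t'\le\sum_u\binom{h(u)}2$. Therefore
$$\sum_uc_H(u)\le\frac13\sum_u\binom{h(u)}2+\frac{2s}3b(v).$$

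For $0\le h\le\mu\le s$,
$$\kappa\mu-\binom\mu2+\frac23\binom h2=\frac{Ah}2+(\mu-h)\Big(\kappa-\frac{\mu+h-1}2\Big)+\frac{h(s-h)}6\ge\frac{Ah}2+\frac{\mu(s-\mu)}6.$$
Together with $\psi(\mu)\ge\kappa\mu$ and (6), this gives
$$\sum_u\ell(u)\ge A\,e(H)-\frac{2s}3b(v)+\sum_u\Big(\varepsilon(u)+\frac{\mu(u)(s-\mu(u))}6\Big).$$
Each term in the last sum is at least $(1-\mu(u)/s)\varphi(u)$. Now apply (4) and $\Phi(m(v))\ge E-k\mu(v)$. ∎

Put $B=6Ak/s$. Since $3A\ge4s$,

$$Ak\mu(v)+(3A+4s)\varepsilon(v)\le B\varphi(v).\tag{8}$$

For the rest of the proof of Theorem 1, assume that $n$ is in the stated range and $t(G)\ge J_k(n)$. We must show that $G\cong\overline K_{n-|Q_k|}+Q_k$. Our assumption says that

$$\sum_u\ell(u)\le R:=nE-J_k(n)=\begin{cases}\frac13ks(5k+2),&k\text{ odd},\\[1mm] \frac53k^3-\frac94k^2-\frac76k+1,&k\text{ even}.\end{cases}\tag{9}$$

The number $\kappa-\gamma$ is $(k+2)/2$ for odd $k$ and $k/2$ for even $k$. In both cases, (5) and (9) give

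$$\sum_u\frac{\mu(u)}s\le\frac{10k}3.\tag{10}$$

**Proof of Theorem 1 for odd $k$.** Here $A=(5k+2)/3$ and $AE=R$. We first find a vertex $v$ with $\varphi(v)=0$.

If $k\ge7$, choose $v$ minimizing $\varphi$. Lemma 4 and (8)–(10) give $(n-10k/3-B)\varphi(v)\le0$. Since $B\le37k/3$ and $n\ge16k$, we get $\varphi(v)=0$.

If $k\in\{3,5\}$, note that at most $R/k$ vertices have $\mu\ge1$. Choose $v$ minimizing $\varepsilon$ among the others. Lemma 4 gives
$$\big(n-R/k-(9k-2)\big)\varepsilon(v)\le0.$$
The quantity $R/k+9k-2$ equals $109/3<48$ for $k=3$ and $79<80$ for $k=5$. Again $\varphi(v)=0$.

For any vertex $y$ with $\varphi(y)=0$, equality holds throughout Lemma 3(a). Hence $X_y=\emptyset$, and $y$ has exactly two cells, each a $k$-clique of heavy edges.

Let $S$ be the union of the two cells at $v$, so $G[S]=2K_k$. Each $u\in S$ has $\mu(u)=s$, $g(u)=0$ and $c(u)=\frac13\binom s2$. Thus $\ell(u)=R/(2k)$.

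By (9), every $y\notin S$ has loss zero, and then $\varphi(y)=0$ by (5). All heavy edges therefore lie in $S$, and every $y\notin S$ is adjacent to all of $S$. Finally, for $u\in S$ we have $X_u\subseteq S$ and $|X_u|=s$, so $V(G)\setminus S$ is independent. ∎

## 5. The even case

Now $k$ is even, $s\ge3$ is odd, and $E=s^2+\gamma$. Put

$$t^*=t(Q_k)=2\binom s3+\gamma^2=\frac{(2s+1)s(s-2)}6+\frac12-\gamma^2.\tag{11}$$

Then

$$R=(2s+1)E-t^*=2sE+s+\gamma(2s+1)-t^*.\tag{12}$$

We use one result from [5], namely Theorem 8 of the arXiv version.

**Fact.** For even $k\ge4$, a graph on $2k-1$ vertices with degree sequence $(k-1,\dots,k-1,k-2)$ has at most $t^*$ triangles, with equality only for $Q_k$.

**Lemma 5.** Let $Q$ have odd order $N$, maximum degree at most $s$, and $(sN-1)/2-d$ edges.

(a) If $N=2s+1$, then $t(Q)\le t^*+sd$.

(b) If $s+2\le N\le2s-1$, then $t(Q)\le Ns(s-2)/6+sd$.

*Proof.* Put $\delta(u)=s-\deg_Q(u)$, so $\sum_u\delta(u)=1+2d$.

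(a) We use induction on $d$; the case $d=0$ is the Fact. Let $d\ge1$. If two nonadjacent vertices have $\delta>0$, join them and apply induction.

Otherwise, choose either adjacent vertices $u,u'$ with $\delta>0$, or $u=u'$ with $\delta(u)\ge2$. Choose $x\notin N[u]$. Then $x$ has degree $s$. The set $N[u']$ has at most $s$ elements and contains $u\notin N(x)$, so there is $y\in N(x)\setminus N[u']$. Replace $xy$ by $ux$ and $u'y$. This preserves the degree bound, lowers $d$ by one, and destroys at most $s$ triangles.

(b) Put $a=N-1-s$, so $1\le a\le s-2$. Goodman's count of the triples spanning one or two edges gives
$$t(Q)\le\binom N3-\frac12\sum_u(s-\delta(u))(a+\delta(u)).$$
For $1\le\delta\le s$,
$$(s-\delta)(a+\delta)\ge sa+\delta(1-\delta)\ge sa-s(\delta-1).$$
Also $\sum_{\delta(u)\ge1}(\delta(u)-1)\le2d$. Hence
$$t(Q)\le\binom N3-\frac{Nsa}2+sd=\frac N6\big(s(s-1)-a(s+1-a)\big)+sd.$$
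Finally, $a(s+1-a)\ge s$. ∎

### Step 1. Choosing a vertex

By Lemma 3(c) and (10), at most $5k/3$ vertices are special. Choose $v$ minimizing $\varphi$ among the others. Here $A=(5s+1)/3$ and $B\le32k/3$, so $n-5k-B\ge34k$. Lemma 4 and (8)–(10) give
$$34k\,\varphi(v)\le R-AE+A+2s=\frac{19k^2+6k-28}{12}\le\frac{17}{10}k^2.$$
Thus $\varphi(v)\le k/20<s/6$, and so $\mu(v)=0$.

Write $H=H_v$, $X=X_v$, $x=|X|$, $b=b(v)$, $D=E-e(H)$ and $p=3\varepsilon(v)$. Define $h$ and $c_H$ as in Lemma 4. The number $p$ is a nonnegative integer, and

$$p\le3k/20,\qquad b\le5p,\qquad D\le2p.\tag{13}$$

For $p\ge1$, the last two bounds follow from (4). For $p=0$, we have $b=0$ because $v$ is not special, and then $D\le0$ by (3).

The choice of $v$ and (5) also give

$$\ell(u)\ge\frac p3+\frac s3\mu(u)\quad\text{for every nonspecial }u.\tag{14}$$

Since $g(v)\ge E-k/20$, Lemma 3(b) shows that $v$ has a large cell $C$ and that equality holds in (1). Every small cell has order exactly $s$: a cell of order between $3$ and $s-2$ would force $s\ge5$ and cost at least $s-3>k/20$. This leaves three cases.

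- **I.** $x=0$, $|C|=2s+1$, and there is no other cell.
- **II.** $x=0$, $|C|=s+2$, and there is exactly one other cell $C'$, of order $s$.
- **III.** $1\le x\le\gamma$, $|C|=2s+1-2x$, and there is no other cell.

### Step 2. A refined inequality

Let $W$ be the union of $X$ and the cells at $v$. Let $Y$ be the set of vertices of $N(v)\setminus W$ having a neighbour in $X$, and put $S=W\cup Y$. All edges of $L_v$ lie in $S$, and exactly $b$ of them are light.

Write $D=D_C+D_{C'}+D_X$, where
$$D_C=\frac{s|C|-1}2-e(H[C]),\qquad D_{C'}=\binom s2-e(H[C']),$$
and $D_X$ is $sx$ minus the number of edges of $H$ meeting $X$. Outside Case II, set $D_{C'}=0$. All three terms are nonnegative.

Call $u\in W$ *low* if $h(u)\le\gamma$. We have
$$\sum_{u\in C}(s-h(u))\le1+2D_C,\qquad\sum_{u\in C'}(s-1-h(u))=2D_{C'},\qquad\sum_{u\in X}(s-h(u))\le D_X.$$
A low vertex contributes at least $\gamma+1$, $\gamma$ and $\gamma+1$ to these sums, respectively. So there are at most $2D/\gamma$ low vertices, and

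$$\sum_{u\in S}\psi(h(u))\ge2s(E-D)+\gamma|W|-2D=2sE+\gamma|W|-2kD.\tag{15}$$

The function $\psi(j)-\binom j2$ is increasing on $\{0,\dots,s\}$. By (6),

$$\ell(u)\ge\varepsilon(u)+\psi(h(u))-c_H(u).\tag{16}$$

Call $u\in S$ *clean* if no light edge joins it to a vertex of $S$. Let $q$ be the number of heavy edges disjoint from $S$. If $u$ is clean, then $e(H_u)\le q$. Since $\Phi(m(u))-\theta(u)\ge s\,m(u)$, (4) gives

$$\varepsilon(u)\ge\frac{s(s-\mu(u))-q}3\quad\text{for clean }u.\tag{17}$$

Summing (14) outside $S$ gives
$$\sum_{u\notin S}\ell(u)\ge\frac p3\Big(n-|S|-\frac{5k}3\Big)+\frac s3\Big(2q+\sum_{u\in S}(\mu(u)-h(u))\Big).$$

Let $P$ be any set of at most $2s$ clean vertices. Add (16) over $S$ to the last inequality, using (17) on $P$. The terms involving $q$ and $\mu-h$ have nonnegative sum. By (7) and (15),
$$R\ge2sE+\gamma|W|-2kD-t(H)-sb+\frac s3\sum_{u\in P}(s-h(u))+\frac p3\Big(n-|S|-\frac{5k}3\Big).$$
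Now $2kD+sb\le9kp$ by (13), and $n-5k/3\ge48k$. Using (12), we obtain

$$t(H)-t^*+s\ \ge\ \gamma(|W|-2s-1)+\frac s3\sum_{u\in P}(s-h(u))+p\Big(7k-\frac{|S|}3\Big).\tag{18}$$

### Step 3. Case II is impossible

Lemma 5(b) and (11) give
$$t(H)\le\frac{(s+2)s(s-2)}6+sD_C+\binom s3=t^*+\gamma^2-\frac12+sD_C.$$
Let $P$ consist of the vertices of $C'$ with $h=s-1$. They are clean, and $|P|\ge s-2D_{C'}$. Since $|S|=|W|=2k$, (18) gives
$$\gamma^2-\frac12+s-\gamma\ge\frac{s^2}3+6kp-sD\ge\frac{s^2}3.$$
The left side equals $(s^2+1)/4$. This is a contradiction for $s\ge3$.

### Step 4. Case III is impossible

Since $e(H[X])\le D_X$, at most $sD_X$ triangles of $H$ have two or more vertices in $X$.

A triangle of $H$ with exactly one vertex $w\in X$ has its other two vertices in $C$. If $w$ has $j_w\ge1$ neighbours in $C$ in the graph $H$, it lies in at most $\binom{j_w}2\le s(j_w-1)/2$ such triangles. Since $\sum_wj_w\le1+2D_C$, there are at most $sD_C$ such triangles in total.

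Applying Lemma 5(b) to $H[C]$ and using (11) and (13), we get
$$t(H)\le\frac{(2s+1-2x)s(s-2)}6+2sD\le t^*+\gamma^2-\frac12-\frac{xs(s-2)}3+4kp.$$
Also $|W|=2s+1-x$ and $|Y|\le sx+b$, so $|S|\le3k+sx$. Thus (18) gives
$$\gamma^2-\frac12+s-x\Big(\frac{s(s-2)}3-\gamma-\frac{sp}3\Big)\ge\frac s3\sum_{u\in P}(s-h(u))+2kp.$$

The bracket multiplying $x$ is nonnegative. Indeed, for $s=3$ we have $p=0$, and for $s\ge5$ we have $p\le3k/20\le s-7/2$. The left side is therefore at most its value at $x=1$, which is
$$-\frac{s^2}{12}+\frac{5s}3-\frac34+\frac{sp}3<\frac{4s}3+\frac{sp}3.$$
It follows that $p=0$, and that $\sum_{u\in P}(s-h(u))<4$ for every admissible $P$.

Now $b=D=0$, so all vertices of $S$ are clean. A vertex of $X$ has $s$ neighbours in $H$, none in $X$ and at most one in $C$. Hence $|Y|\ge s-1\ge2$. Every $y\in Y$ has $s-h(y)\ge s-x\ge2$. Taking $P$ to be two vertices of $Y$ gives a contradiction.

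### Step 5. Case I

Here $S=W=C$. Lemma 5(a) and (18), with $P=\emptyset$, give $2kp+s\ge6kp$. So $p=0$, and $b=D=0$. Thus $G[S]=H$ has one vertex $z$ of degree $s-1$, and all its other vertices have degree $s$. In particular $t(H)\le t^*$.

For $u\in S\setminus\{z\}$, we have $X_u=N_H(u)$, $g(u)=0$ and $c(u)=c_H(u)$. Put $\xi=g(z)+c(z)-c_H(z)$. The total loss in $S$ is $(2s+1)E-t(H)-\xi$. Hence (9) and (12) give

$$\sum_{y\notin S}\ell(y)\le\xi.\tag{19}$$

If $\mu(z)=s$, then $g(z)=0$ and $\xi\le s-1$ by (6). But $z$ then has a heavy edge to a vertex outside $S$, whose loss is at least $s$. This contradicts (19).

So $\mu(z)=s-1$ and $\xi=g(z)=s-\varepsilon(z)$. A heavy edge disjoint from $S$ would contribute at least $2s$ to the left side of (19). Therefore all heavy edges belong to $H$, and (17) gives $\xi\le2s/3$.

Suppose $yy'$ is an edge disjoint from $S$. Its ends have no common neighbour $u\in S\setminus\{z\}$, because $N(u)\setminus X_u$ is independent. Hence $H_y$ and $H_{y'}$ have no common edge, and $e(H_y)+e(H_{y'})\le E$. By (4),
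$$3\big(\ell(y)+\ell(y')\big)\ge2(E-1)-E=s^2+\gamma-2>2s.$$
This contradicts (19).

Thus $V(G)\setminus S$ is independent, and
$$t(G)\le(n-2k+1)e(H)+t(H)\le J_k(n).$$
Equality forces every vertex outside $S$ to be adjacent to all of $S$. By the Fact, it also forces $H\cong Q_k$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We keep the notation of Section 2, now with $s\ge1$.

### The case $r=4$

Call a vertex $v$ of a $4$-clique its *apex* if the other three vertices span three heavy edges and $u\not\to v$ for each of them. A $4$-clique has at most one apex. If it has one, give weight $1$ to the apex. Otherwise give weight $1/4$ to each vertex.

Put $\beta=s(2s-1)/12$. We show that every vertex receives at most
$$(2s+1)\beta=\frac1{2k}\binom{2k}4.$$
Fix $v$, and write $L=L_v$, $X=X_v$ and $x=|X|$. Regard the weight of $v$ as carried by the triangles of $L$. Let $\omega(u)$ be the total weight of the triangles of $L$ containing $u$.

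**Claim A.** If $uv$ is light, then $\omega(u)\le3\beta$.

If $u\to v$, all triangles containing $u$ have weight at most $1/4$. Also $v\not\to u$, so (2) gives $\omega(u)\le\frac14\binom{2s}2=3\beta$.

If $u\not\to v$, put $j=|X_u|$. A triangle of weight $1$ containing $u$ has its other two vertices in $X_u$. By (2),
$$\omega(u)\le\frac14\binom{2s-j}2+\frac34\binom j2.$$
This is convex in $j\in[0,s]$, with endpoint values $3\beta$ and $\binom s2\le3\beta$.

**Claim B.** For an edge $uw$ inside $X$, at most $2s-1$ vertices $z\in N(v)\setminus X$ form a triangle $uwz$ of positive weight.

If the triangle $vuw$ has a light edge, then (2) shows that $v,u,w$ have at most $2s-1$ common neighbours. Suppose all three edges are heavy. Since $v$ receives positive weight, $z$ is not the apex of $\{v,u,w,z\}$. Thus $z\in X_u\cup X_w$, which leaves at most $2(s-2)$ choices.

Now divide the weight of each triangle of $L$ among its vertices.

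- If it has zero or three vertices in $X$, divide it equally.
- If it has two vertices in $X$, give half to each of them.
- If it has one vertex in $X$, give two thirds to that vertex and one sixth to each of the others.

Let $u\in X$. If $uv$ is light, then $u$ receives at most $\frac23\omega(u)\le2\beta$. If $uv$ is heavy, all triangles containing $u$ have weight at most $1/4$. By (1), $L-X$ has at most $\binom{2s-2x+1}2$ edges. So, by Claim B, $u$ receives at most
$$\frac14\left(\frac23\binom{2s-2x+1}2+\frac{(x-1)(2s-1)}2+\frac13\binom{x-1}2\right).$$
This is convex in $x\in[1,s]$. Its endpoint values are $(s-1)(2s-1)/6$ and $(s-1)(7s-5)/24$, and both are strictly less than $2\beta$.

Isolated vertices of $L-X$ receive nothing. A vertex $u$ of a cell $C$ receives at most $(\omega(u)+\omega_0(u))/6$, where $\omega_0(u)\le\omega(u)$ is the weight of the triangles inside $C$ containing $u$. By Claim A, the whole cell receives at most
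$$\min\left\{|C|\beta,\ \frac{|C|\beta}2+\frac12\binom{|C|}3\right\}.$$
If $C$ is small, then $\binom{|C|}3\le(|C|-2)\beta$, so it receives at most $(|C|-1)\beta$.

If there is at most one large cell, (1) now bounds the weight of $v$ by
$$2\beta x+\beta\sum_C(|C|-1)+\beta\le(2s+1)\beta.$$
Otherwise (1) forces $X=\emptyset$ and exactly two cells, each of order $s+1$. The weight is then at most $2\binom{s+1}3<(2s+1)\beta$. This proves the bound for $r=4$.

Suppose equality holds, so every vertex has weight $(2s+1)\beta$. The strict inequality above shows that there are no heavy edges. Thus no clique has an apex, and all weights equal $1/4$.

A vertex $u\in X_v$ would have to receive exactly $2\beta$. This requires $\binom{2s}2$ triangles containing $u$ and no other vertex of $X_v$, whereas $L_v-X_v$ would have at most $\binom{2s-1}2$ edges. Hence $X_v=\emptyset$.

Since $L_v$ has $\binom{2s+1}3$ triangles, (1) now forces it to be $K_{2s+1}$ together with isolated vertices. Thus every vertex lies in a $2k$-clique containing all triangles through that vertex. These cliques partition $V(G)$.

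### The case $r>4$

We show that

$$(r+1)N_{r+1}(G)\le(2k-r)N_r(G)\qquad(4\le r<2k).\tag{20}$$

By summing over all links, it suffices to prove $rN_r(L)\le(2s+2-r)N_{r-1}(L)$ for $L=L_v$.

Each $r$-clique $K$ of $L$ distributes $r$ units among its $(r-1)$-subcliques. If exactly one vertex of $K$ lies outside $X=X_v$, it sends $r/(r-1)\le2$ units to $K-u$ for each $u\in K\cap X$. Otherwise it sends one unit to $K-u$ for every $u\in K$.

Let $T$ be an $(r-1)$-clique of $L$, and put $j=|T\cap X|$. If $T\subseteq X$, it receives only from cliques inside $X$, and so receives at most $|X|-(r-1)\le2s+2-r$. Otherwise $T\setminus X$ lies in one component $C$ of $L-X$. By (1), $T$ then receives at most
$$2(|X|-j)+|C|-(r-1-j)\le2s+2-r.$$
This proves (20).

By (20), the ratio $N_r(G)/\binom{2k}r$ is nonincreasing for $4\le r\le2k$. So the bound, and the necessity of the equality condition, follow from the case $r=4$. Conversely, a graph partitioned into $2k$-cliques that contain all its triangles is $F_k$-free and attains equality. ∎
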